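\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\hI}{\widehat I}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Ideals of Taylor series of smooth functions vanishing on a set}
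\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^n$ contain the origin. Fefferman and Shaviv asked which ideals can occur as the ideal $I^m(E)$ of $m$-jets of $C^m$ functions vanishing on $E$. They settled the cases $m+n\le5$ and posed the same question for $C^\infty$ functions. We study the ideal $I^\infty(E)\subset\R[[x_1,\dots,x_n]]$ of Taylor series of smooth functions vanishing on $E$, and the inverse limit $\hI(E)$ of the ideals $I^m(E)$. In every dimension we characterize the ideals $\hI(E)$ algebraically, in terms of real formal arcs and smoothable ideals. For $n\le4$ we prove that, apart from the maximal ideal, the ideals $I^\infty(E)$ are exactly the proper ideals each of whose associated primes vanishes on a real formal arc. The same criterion holds in every dimension for radical ideals, integrally closed ideals and complete intersections. Finally, every proper ideal occurs after finitely many variables are added.
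\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge1$, let $\F=\R[[x_1,\dots,x_n]]$, and let $\fm$ be its maximal ideal. Denote by $J^m(f)$ the Taylor expansion of $f$ at the origin up to order $m\le\infty$. For a closed set $0\in E\subset\R^n$ and $m\le\infty$ put
\[
I^m(E):=\{J^m(f)\mid f\in C^m(\R^n),\ f|_E=0\}.
\]
This ideal measures how far the values of a function on $E$ are from determining its jet, and so it is a basic object in Whitney's extension problem. Which ideals are of this form? For finite $m$, Fefferman and Shaviv \cite{FS1} found a necessary condition, namely being closed under a certain implication. In \cite{FS2} they showed, by classifying the closed ideals, that it is also sufficient if $m+n\le 5$, and in a few further cases.

Here we take up the problem at infinite order. There are two natural ideals of $\F$ to consider:
\[
I^\infty(E)\ \subset\ \hI(E):=\{p\in\F\mid J^m(p)\in I^m(E)\text{ for all finite }m\}.
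\]
Both are tied to a question raised in the introduction of \cite{FS1}, which asks for the possible ideals $I^m_k(E)$ of $m$-jets of $C^k$ functions vanishing on $E$, where $m\le k\le\infty$. Indeed, $I^m_\infty(E)=J^m(I^\infty(E))$. Also $I^m_k(E)=J^m(\hI(E))$ for all large finite $k$, since decreasing chains of finite-dimensional spaces stabilize. If the origin is isolated in $E$ then both ideals equal $\fm$, and we set this case aside.

\subsection*{Closed ideals}
An \emph{arc} is a nonzero $n$-tuple $\gamma$ of series in $\tau\R[[\tau]]$. We call a series \emph{elliptic} if it has the form $|x|^{2N}+g_1^2+\dots+g_r^2$ with $g_i\in\F$. By analogy with \cite{FS1}, we call an ideal $I\subset\F$ \emph{closed} if
\[
hp\in I\text{ with }h\text{ elliptic}\quad\Longrightarrow\quad p\in I.
\]
Equivalently, every associated prime of $I$ vanishes on some arc. It is easy to see that this condition is necessary (Lemma \ref{closed}). Our work goes into the converse.

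\subsection*{Smoothable ideals}
When $k$ distinct \emph{real} points collide at the origin, their ideals accumulate at ideals of colength $k$. We call these limits \emph{smoothable}. They form a semi-algebraic family, so the notion makes sense over every real closed field (Definition \ref{smoothable}). In particular it makes sense over the field $\KK$ of real Puiseux series in $\tau$. Expansion along an arc $\gamma$ gives a homomorphism
\[
T_\gamma:\F\to\KK[[y_1,\dots,y_n]],\qquad T_\gamma(p)=\sum_\alpha\frac{(\partial^\alpha p)(\gamma(\tau))}{\alpha!}\,y^\alpha .
\]

\subsection*{Main results}
Our first theorem holds in every dimension.

\begin{theorem}\label{thmA}
For an ideal $I\subsetneq\fm$ the following are equivalent:
\begin{enumerate}
\item[(a)] $I=\hI(E)$ for some closed set $0\in E\subset\R^n$.
\item[(b)] $I=I^\infty(E)$ for some set $E$ consisting of the origin and a sequence tending to it.
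\item[(c)] $I$ is an intersection of ideals $T_\gamma^{-1}(\fj)$, with $\gamma$ an arc and $\fj\subset\KK[[y]]$ smoothable.
\end{enumerate}
\end{theorem}

Smoothability is a delicate property: already in three variables there are ideals of finite colength that are not even limits of complex points \cite{Ia}. Our second theorem shows that in a wide range it nevertheless imposes no restriction.

\begin{theorem}\label{thmB}
Suppose that the ideal $I\subsetneq\fm$ satisfies at least one of these conditions:
\begin{enumerate}
\item $n\le4$, or all associated primes of $I$ are real and of height at most $3$.
\item $I$ is generated by a regular sequence, or $I$ has height $3$ and $\F/I$ is Gorenstein.
\item $I$ is radical or, more generally, integrally closed.
\item $I$ is generated by $L\ge1$ series in the variables $x_1,\dots,x_d$, where $d+L\le n$.
\end{enumerate}
Then the following statements are equivalent, and in Case (4) they all hold:
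\begin{itemize}
\item $I$ is closed, that is, every associated prime of $I$ vanishes on an arc.
\item $I=I^\infty(E)$ for some closed set $0\in E\subset\R^n$.
\item $I=\hI(E)$ for some closed set $0\in E\subset\R^n$.
\item $I=I^\infty(E)=\hI(E)$, where $E$ consists of the origin and a sequence tending to it.
\end{itemize}
\end{theorem}

For $n\le4$ this is a complete answer. In particular, the ideals $I^m_\infty(E)$ of \cite{FS1} are then, for every $m$, the truncations of $\fm$ and of the proper closed ideals. It also gives a Nullstellensatz.

\begin{corollary}\label{corA}
Let $n\le4$ and $q_1,\dots,q_L,p\in\fm$. Every ideal $I^\infty(E)$ containing $q_1,\dots,q_L$ contains $p$ if and only if $hp\in(q_1,\dots,q_L)$ for some elliptic $h$.
\end{corollary}

\begin{corollary}\label{corB}\
\begin{enumerate}
\item For any $n$ and $0\ne g\in\fm$, the ideal $(g)$ equals $I^\infty(E)$ for some $E$ accumulating at the origin if and only if each irreducible factor of $g$ vanishes on an arc. For $n=2$ these ideals, $0$ and $\fm$ are all the ideals $I^\infty(E)$.
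\item For every complete Noetherian local $\R$-algebra $A$ with residue field $\R$, there are $L$, $n$ and $E\subset\R^n$ such that $\F/I^\infty(E)\cong A[[t_1,\dots,t_L]]$.
\end{enumerate}
\end{corollary}

Two questions remain open for $n\ge5$. We do not know whether every proper closed ideal satisfies (c), nor whether $I^\infty(E)$ satisfies (c) for every set $E$ accumulating at the origin.

\subsection*{Flat perturbations -- a motivating example}
In the plane the series $x_1^2+x_2^2$ is elliptic, so it belongs to $I^\infty(E)$ only if the origin is isolated. In $\R^3$ its zero set is a line, and the real Nullstellensatz might suggest that it forces $x_1,x_2\in I^\infty(E)$. It does not. The smooth function $x_1^2+x_2^2-e^{-1/x_3^2}$ has the same Taylor series and vanishes on a thin horn. Regular $2k$-gons inscribed in the cross-sections of the horn shrink to the smoothable ideal
\[
\fj_k=\big(y_1^2+y_2^2,\ \operatorname{Im}(y_1+iy_2)^k,\ y_3\big).
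\]
For $\gamma=(0,0,\tau)$ we have $\bigcap_kT_\gamma^{-1}(\fj_k)=(x_1^2+x_2^2)$, so this ideal occurs by Theorem \ref{thmA}.

In this example each cluster of points lies in a plane transversal to the arc. In general we also let the clusters spread along the arc. Thus we approximate curves rather than finite schemes, and this is what makes real points suffice. We deform a curve to an irreducible one with a single smooth real point, and show that jets of high order at that point recover the whole original curve, including its non-real and non-reduced parts.

\subsection*{Related work}
For a real analytic set $E$, Malgrange \cite[Ch.~VI]{Mal} showed that $I^\infty(E)$ is generated by the analytic germs vanishing on $E$. For arbitrary $E$, the series that are $O(|x|^N)$ on $E$ for all $N$ form a real radical ideal, which is the subject of the formal real Nullstellensatz \cite{Me,Ri}. As the example shows, $I^\infty(E)$ can be much smaller. Limits of functionals supported on finitely many points appear in the work of Glaeser, of Bierstone, Milman and Paw\l ucki \cite{BMP}, and of Izumi \cite{Iz}. Smoothable ideals are studied in the theory of Hilbert schemes and, as kernels of Hermite projectors, in interpolation theory \cite{dB}. Our argument for Case (4) is a version of the classical deformation to the normal cone.

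\subsection*{Structure of this paper}
\textbf{Section \ref{sec-setting}} fixes notation and quotes the results we use. \textbf{Section \ref{sec-lemmas}} contains basic examples and lemmas on smoothable ideals. \textbf{Section \ref{sec-general}} proves Theorem \ref{thmA}. \textbf{Section \ref{sec-curves}} treats Cases (1) and (2) of Theorem \ref{thmB}. \textbf{Section \ref{sec-rest}} treats Cases (3) and (4) and completes the proofs.

\section{The setting}\label{sec-setting}

\subsection*{Notation}
We write $B(a,\delta)$ for the open ball of radius $\delta$ about $a$. For a formal series $p$, we let $\tilde p$ be a compactly supported smooth function with Taylor series $p$. A smooth function is \emph{flat} if its Taylor series at the origin is zero. The symbol $O(\rho^\infty)$ means $O(\rho^N)$ for every $N$. We fix a smooth partition of unity $\theta_\nu(x)=\theta_0(2^\nu x)$, $\nu\in\mathbb Z$, on $\R^n\setminus\{0\}$, with $\theta_\nu$ compactly supported in $A_\nu:=\{2^{-\nu-1}<|x|<2^{-\nu+1}\}$.

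Let $\cP^k$ be the space of polynomials of degree at most $k$ in $y=(y_1,\dots,y_n)$, with the Euclidean norm on coefficients. We write $J_a^kf\in\cP^k$ for the Taylor polynomial of $y\mapsto f(a+y)$.

The letter $K$ always denotes a real closed field containing $\R$, and $\fn$ is the maximal ideal of $K[[y]]$. The field of Puiseux series in $\epsilon$ over $K$ is again real closed, and is denoted by $K'$.

\subsection*{Preliminaries}
For a semi-algebraic set $X\subset\R^N$, let $X(K)\subset K^N$ be defined by the same formula. We use quantifier elimination and the Tarski--Seidenberg transfer principle freely; see \cite{BCR}.

\begin{lemma}\label{reduce}
Let $V\supset\R$ be a convex subring of a real closed field $K^*$. Its residue field $K$ is real closed, and reduction maps $X(K^*)$ into $X(K)$ for every compact semi-algebraic $X\subset\R^N$.
\end{lemma}

The first assertion is standard. The second holds because $X$ is bounded and is a finite union of sets given by weak polynomial inequalities \cite[Theorem 2.7.2]{BCR}.

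\begin{theorem}[formal real Nullstellensatz; see \cite{Me,Ri} and {\cite[Ch.~IV]{Ru}}]\label{nss}
Let $\fa\subset\fm$ be an ideal and $u\in\fm$. If $u$ vanishes on every arc on which $\fa$ vanishes, then $u^{2N}+g_1^2+\dots+g_r^2\in\fa$ for some $N\ge1$ and $g_i\in\F$.
\end{theorem}

\begin{theorem}[finiteness principle; see \cite{F}]\label{finite}
Fix $m,n$. For $f:X\to\R$, where $X\subset\R^n$, let $\|f\|_X$ be the infimum of the $C^{m,1}(\R^n)$ norms of the extensions of $f$. There are $k^\#$ and $C$, depending only on $m,n$, such that $\|f\|_X\le C\sup\{\|f\|_S\mid S\subset X,\ \#S\le k^\#\}$.
\end{theorem}

For an alternating matrix $Z$ of odd size $s$, let $\Pf(Z)$ be the ideal generated by its Pfaffians of order $s-1$. It is unchanged under congruence of matrices.

\begin{theorem}[Serre, Buchsbaum--Eisenbud; see \cite{BE}]\label{be}
Let $R$ be a regular local ring.
\begin{enumerate}
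\item If $Z$ is alternating of odd size $s\ge3$, with entries in the maximal ideal, then $\Pf(Z)$ has height at most $3$. If the height is $3$, then $R/\Pf(Z)$ is Gorenstein.
\item An ideal with Gorenstein quotient is of this form if its height is $3$, and is generated by a regular sequence if its height is at most $2$.
\end{enumerate}
\end{theorem}

Other facts from commutative algebra can be found in \cite{Mat}. Among them is \emph{Chevalley's lemma}: if ideals $\fb_N$ of a complete Noetherian local ring $(R,\mathfrak M)$ decrease to $\fb$, then for every $M$ we have $\fb_N\subset\fb+\mathfrak M^M$ for large $N$.

\section{Basic examples and lemmas}\label{sec-lemmas}

We begin with the necessary condition.

\begin{lemma}\label{closed}
A proper ideal is closed if and only if each of its associated primes vanishes on an arc. If $E$ accumulates at the origin, then $I^\infty(E)$ is closed.
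\end{lemma}

\begin{proof}
An ideal is closed exactly when none of its associated primes contains an elliptic series. An elliptic series vanishes on no arc. Conversely, a prime vanishing on no arc contains an elliptic series, by Theorem \ref{nss} with $u=|x|^2$.

Now let $hp\in I^\infty(E)$ with $h=|x|^{2N}+\sum g_i^2$, and put $H=|x|^{2N}+\sum\tilde g_i^2$. Then $H\tilde p$ agrees on $E$ with a flat function $\psi$. Since $H\ge|x|^{2N}$, the quotient $\psi/H$ extends to a flat function. The function $\tilde p-\psi/H$ vanishes on $E\setminus\{0\}$, and so on $E$ by continuity. Hence $p\in I^\infty(E)$.
\end{proof}

For $S\subset\R^n$ with $\#S=k\ge1$, let $\pi_S$ be the orthogonal projection of $\cP^k$ whose kernel consists of the polynomials vanishing on $S$. It has rank $k$. Given $a\in\R^n$ and a function $f$, let $L_{S,a}f$ be the polynomial $P\in\cP^k$ of least norm such that $P(x-a)=f(x)$ for all $x\in S$.

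\begin{lemma}\label{kergin}
If $\#S=k$, $S\subset B(a,\delta)$, $\delta\le1$ and $f\in C^{k+1}$, then
\[
|L_{S,a}f-\pi_{S-a}J^k_af|\le C(k,n)\,\delta\,\|f\|_{C^{k+1}(B(a,\delta))}.
\]
\end{lemma}

\begin{proof}
Take $a=z_0=0$ and $S=\{z_1,\dots,z_k\}$. The Kergin interpolant \cite{MM}
\[
P(y)=\sum_{j=0}^k\int_{\Delta_j}D^jf(s_0z_0+\dots+s_jz_j)(y-z_0,\dots,y-z_{j-1})\,ds,
\]
where $\Delta_j$ is the standard simplex with mass $1/j!$, agrees with $f$ on $S$. Therefore $L_{S,0}f=\pi_SP$. Replacing every $z_i$ by $0$ turns $P$ into $J^k_0f$, and changes its coefficients by at most $C\delta\|f\|_{C^{k+1}(B(0,\delta))}$.
\end{proof}

\begin{definition}[smoothable ideals]\label{smoothable}
Let $\mathcal X_k$ be the closure of the set of pairs $(\pi_S,\delta)$ with $0<\delta\le1$, $S\subset B(0,\delta)$ and $\#S=k$. Let $\cH_k=\{\pi\mid(\pi,0)\in\mathcal X_k\}$. Both sets are compact and semi-algebraic. The \emph{smoothable ideals} of $K[[y]]$ are the sets
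\[
\fj_\pi:=\{G\in K[[y]]\mid\pi J^k(G)=0\},\qquad k\ge1,\ \pi\in\cH_k(K).
\]
\end{definition}

\begin{lemma}\label{basic}\
\begin{enumerate}
\item $\fj_\pi$ is an ideal of colength $k$, and it is generated by $\ker\pi$.
\item Let $S_j\subset\R^n$ be $k$-point sets shrinking to the origin. Let $\fa\subset\R[[y]]$ have colength at most $k$, and be generated by limits of sequences of polynomials $P_j$ of bounded degree with $P_j|_{S_j}=0$. Then $\fa$ is smoothable.
\item Formal coordinate changes over $K$ preserve smoothability.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $k$, statements (1) and (3) involve finitely many coefficients, so by transfer we may take $K=\R$. Suppose that $S_j$ shrinks to the origin and $\pi_{S_j}\to\pi$. By Lemma \ref{kergin},
\begin{equation}\label{lim}
P_j\to P,\quad \deg P_j\text{ bounded},\quad P_j|_{S_j}=0\qquad\Longrightarrow\qquad P\in\fj_\pi.
\end{equation}
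Every $P\in\ker\pi$ is the limit of the polynomials $P_j=P-\pi_{S_j}P$, which vanish on $S_j$. Applying \eqref{lim} to $y_iP_j$ shows that $\fj_\pi$ is an ideal. Its colength is $\operatorname{rank}\pi=k$. So it contains $\fn^k$, and (1) follows.

For (2), pass to a subsequence along which $\pi_{S_j}\to\pi$. Then $\fa\subset\fj_\pi$ by \eqref{lim}, and comparing colengths gives equality. For (3) we may assume that the coordinate change $\psi$ is polynomial. Apply (2) to the polynomials $P_j\circ\psi$ and to the preimages of the $S_j$ near the origin.
\end{proof}

The next two examples are defined over $\R$, so they are smoothable over every $K$.

\begin{example}[grids]\label{grid}
The ideal $(y_1^{M_1},\dots,y_n^{M_n})$ is smoothable for all $M_i\ge1$.

Indeed, apply Lemma \ref{basic}(2) to the common zeros of the polynomials $\prod_{s=1}^{M_i}(y_i-s\epsilon)$, as $\epsilon\to0$.
\end{example}

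\begin{example}[points on an oval]\label{oval}
For $n\ge2$ and $1\le a<b$, the ideal
\[
(y_1^2+y_n^{2a},\ y_n^b,\ y_1y_n^{b-a},\ y_2,\dots,y_{n-1})
\]
is smoothable.

Indeed, its colength is at most $2b-a$. Choose distinct $s_1,\dots,s_b\in(-1,1)$ and put $w_i=(1-s_i^{2a})^{1/2}$. In the $(y_1,y_n)$-plane take the $2b-a$ points $(\epsilon^aw_i,\epsilon s_i)$, $i\le b$, and $(-\epsilon^aw_i,\epsilon s_i)$, $a<i\le b$. Let $W$ be the polynomial of degree less than $a$ with $W(s_i)=w_i$ for $i\le a$. The polynomials
\[
y_1^2+y_n^{2a}-\epsilon^{2a},\qquad\prod_{i\le b}(y_n-\epsilon s_i),\qquad\big(y_1-\epsilon^aW(y_n/\epsilon)\big)\prod_{a<i\le b}(y_n-\epsilon s_i)
\]
vanish at these points and tend to the first three generators. So Lemma \ref{basic}(2) applies.
\end{example}

Let $V\subset K'$ be the ring of Puiseux series of nonnegative order. For an ideal $\fa\subset K'[[y]]$, let $\lim\fa\subset K[[y]]$ be the image of $\fa\cap V[[y]]$ under $\epsilon\mapsto0$.

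\begin{lemma}\label{limit}
If $\fj\subset K'[[y]]$ is smoothable, so is $\lim\fj$.
\end{lemma}

\begin{proof}
Let $\fj=\fj_\pi$. The reduction $\bar\pi$ lies in $\cH_k(K)$ by Lemma \ref{reduce}, and clearly $\lim\fj\subset\fj_{\bar\pi}$. If $G\in\fj_{\bar\pi}$, then $G-\pi J^k(G)$ lies in $\fj\cap V[[y]]$ and reduces to $G$. So $\lim\fj=\fj_{\bar\pi}$.
\end{proof}

\begin{definition}[tests]
Let $\phi:\F\to K$ be a homomorphism of $\R$-algebras with $\ker\phi\ne\fm$. Define the homomorphism $T_\phi:\F\to K[[y]]$ by $T_\phi(p)=\sum_\alpha\phi(\partial^\alpha p)y^\alpha/\alpha!$. A \emph{test} is a pair $(\phi,\fj)$ with $\fj\subset K[[y]]$ smoothable. It \emph{separates} $p$ from $I$ if $T_\phi(I)\subset\fj$ and $T_\phi(p)\notin\fj$. It is an \emph{arc test} if $K=\KK$ and $\phi$ is substitution of an arc.
\end{definition}

\begin{lemma}\label{arc}
If some test separates $p$ from $I$, then so does an arc test.
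\end{lemma}

\begin{proof}
Let $(\phi,\fj)$ be the test, let $k$ be the colength of $\fj$, and let $q_1,\dots,q_L$ generate $I$. Consider the statement
\[
\text{there is }\pi\in\cH_k(K)\text{ with }\pi J^kT_\phi(q_l)=0\text{ for all }l\text{ and }\pi J^kT_\phi(p)\ne0.
\]
By quantifier elimination, its truth depends only on the signs of $\phi(g_1),\dots,\phi(g_s)$, for certain $g_i\in\F$. So it suffices to find an arc giving the $g_i$ the same signs as $\phi$ does.

A unit is plus or minus a square, and has the same sign under every homomorphism. We may therefore assume that $g_i\in\fm$ and $\phi(g_i)\ge0$. Extend $\phi$ to
\[
\F[z_1,\dots,z_s]/(z_i^2-g_i)_i=\R[[x,z]]/(z_i^2-g_i)_i
\]
by $z_i\mapsto\sqrt{\phi(g_i)}$, and let $\fp\subset\R[[x,z]]$ be the resulting kernel. The series $u=|x|^2\prod_{\phi(g_i)>0}z_i$ has nonzero image in the real field $K$. By Theorem \ref{nss}, there is an arc in $(x,z)$-space on which $\fp$ vanishes and $u$ does not. Its $x$-component is the required arc.
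\end{proof}

For $I\subsetneq\fm$ it follows that condition (c) of Theorem \ref{thmA} is equivalent to:
\begin{equation}\label{sep}
\text{every }p\in\fm\setminus I\text{ is separated from }I\text{ by some test.}
\end{equation}
Here we use that each ideal $T_\gamma^{-1}(\fj)$ is proper, and so lies in $\fm$.

\section{The criterion in any dimension}\label{sec-general}

Theorem \ref{thmA} follows from the three propositions of this section.

\begin{proposition}\label{discrete}
If $E$ consists of the origin and a sequence tending to it, then $I^\infty(E)=\hI(E)$. In particular, (b) implies (a).
\end{proposition}

\begin{proof}
Let $p\in\hI(E)$. For every $M\ge1$, the function $\tilde p$ agrees on $E$ with some $g_M\in C^{2M}$ whose $2M$-jet at the origin is zero. Then $\|\theta_\nu g_M\|_{C^M}=o(2^{-\nu M})$ as $\nu\to\infty$. So if $M(\nu)\to\infty$ slowly enough, we have $\|\theta_\nu g_{M(\nu)}\|_{C^{M(\nu)}}<2^{-\nu}$ for all $\nu\ge\nu_0$.

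The set $E\cap A_\nu$ is finite. By mollifying and then correcting finitely many values, we get a smooth $h_\nu$, supported in $A_\nu$, which satisfies the same bound and equals $\theta_\nu\tilde p$ on $E$. The sum $\sum_{\nu\ge\nu_0}h_\nu$ is flat and equals $\tilde p$ on $E$ near the origin. Hence $p\in I^\infty(E)$.
\end{proof}

\begin{proposition}
In Theorem \ref{thmA}, (a) implies (c).
\end{proposition}

\begin{proof}
We verify \eqref{sep} for $I=\hI(E)$. Let $p\in\fm\setminus I$, choose $m$ with $J^m(p)\notin I^m(E)$, and use the norms of Theorem \ref{finite} for this $m$. Write $\rho=\rho_\nu=2^{-\nu}$.

\medskip
\textbf{A. Finding clusters.} Suppose that $\|\tilde p\|_{E\cap A_\nu}<\rho^{m+1}$ for all large $\nu$, and let $g_\nu$ be extensions satisfying this bound. Then $\|\theta_\nu g_\nu\|_{C^m}=O(\rho)$. So $\sum\theta_\nu g_\nu$ is a $C^m$ function with zero $m$-jet that equals $\tilde p$ on $E$ near the origin. This contradicts the choice of $m$.

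By Theorem \ref{finite}, there are therefore infinitely many $\nu$ and sets $Y_\nu\subset E\cap A_\nu$ with $\#Y_\nu\le k^\#$ and $\|\tilde p\|_{Y_\nu}\ge c\rho^{m+1}$. Label the points of $Y_\nu$. After passing to a subsequence, $\#Y_\nu$ is constant, and the distance between any two labelled points is either $O(\rho^\infty)$ or at least $\rho^{N_0}$, for a fixed $N_0$. The first alternative is an equivalence relation on the labels, and it splits $Y_\nu$ into classes.

Choose a point $a$ in each class $S$. Cutting off the polynomials $(L_{S,a}\tilde p)(x-a)$ at scale $\rho^{N_0}$ and adding them gives
\[
\|\tilde p\|_{Y_\nu}\le C\rho^{-N_0(m+1)}\max_S|L_{S,a}\tilde p|.
\]
After passing to a further subsequence, we obtain classes $S_\nu\ni a_\nu$ of a fixed cardinality $k$ such that $S_\nu\subset B(a_\nu,\delta_\nu)$, $\delta_\nu=O(\rho^\infty)$, and $|L_{S_\nu,a_\nu}\tilde p|\ge2\rho^{N_1}$ for a fixed $N_1$. Put $\pi_\nu=\pi_{S_\nu-a_\nu}$. By Lemma \ref{kergin},
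\begin{equation}\label{big}
|\pi_\nu J^k_{a_\nu}\tilde p|\ge\rho^{N_1}\quad\text{for large }\nu.
\end{equation}

Now let $q\in I$ and $M>k$. Choose $f\in C^M$ vanishing on $E$ with $J^M(f)=J^M(q)$. Then $L_{S_\nu,a_\nu}f=0$ and $J^k_{a_\nu}(\tilde q-f)=O(\rho^{M-k})$. Since $M$ is arbitrary, Lemma \ref{kergin} gives
\begin{equation}\label{small}
\pi_\nu J^k_{a_\nu}\tilde q=O(\rho^\infty)\quad\text{for every }q\in I.
\end{equation}

\medskip
\textbf{B. Passing to a test.} We use Robinson's asymptotic field. Let $\R^*$ be the ultrapower of $\R$ by a nonprincipal ultrafilter on the remaining indices $\nu$, and regard $\rho$ as an element of $\R^*$. The elements bounded by some power $\rho^{-N}$ form a convex subring. Its maximal ideal consists of the elements bounded by every $\rho^N$. Let $K$ be the residue field.

Define $\phi:\F\to K$ by sending $g$ to the class of $(\tilde g(a_\nu))_\nu$. Flat functions go to zero, so $\phi$ is a well-defined homomorphism. Since $|a_\nu|>\rho/2$, we have $\phi(|x|^2)\ne0$. By Lemma \ref{reduce} applied to $(\pi_\nu,\delta_\nu)_\nu\in\mathcal X_k(\R^*)$, the class $\pi$ of $(\pi_\nu)_\nu$ lies in $\cH_k(K)$. Finally, \eqref{big} and \eqref{small} say that $(\phi,\fj_\pi)$ separates $p$ from $I$.
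\end{proof}

\begin{proposition}
In Theorem \ref{thmA}, (c) implies (b).
\end{proposition}

\begin{proof}
\textbf{A. The clusters of one test.} Let $\gamma$ be an arc and $\pi\in\cH_k(\KK)$. The entries of $\pi$ are bounded, so after replacing $\tau$ by a power of $\tau$ they lie in $\R[[\tau]]$. Let $\pi_N$ be the truncation of $\pi$ at degree $N$.

Over $\KK$, the matrix $\pi_N$ is within $\tau^N$ of a point of $\cH_k$. By quantifier elimination this is a sign condition on finitely many polynomials in $\tau$, so it also holds for all small real $\tau>0$. Hence $\operatorname{dist}(\tilde\pi(\tau),\cH_k)=O(\tau^\infty)$.

Put $a(\tau)=\tilde\gamma(\tau)$. By the definition of $\cH_k$, we can choose $k$-point sets $S(\tau)\subset B(a(\tau),e^{-1/\tau})$ with
\[
\pi_{S(\tau)-a(\tau)}=\tilde\pi(\tau)+O(\tau^\infty).
\]
Write $L_\tau=L_{S(\tau),a(\tau)}$. If $p\in\F$, $M>k$, and $f\in C^M$ has the same $M$-jet as $p$, then Lemma \ref{kergin} gives
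\[
L_\tau f=\tilde\pi(\tau)J^k_{a(\tau)}\tilde p+O(\tau^{M-k}).
\]
The main term is a smooth function of $\tau$ with Taylor series $\pi J^kT_\gamma(p)$. We draw two conclusions.
\begin{enumerate}
\item[(i)] If $q\in T_\gamma^{-1}(\fj_\pi)$, then $L_\tau\tilde q=O(\tau^\infty)$.
\item[(ii)] If $E$ contains $S(\tau)$ for arbitrarily small $\tau$, then $\hI(E)\subset T_\gamma^{-1}(\fj_\pi)$.
\end{enumerate}

\medskip
\textbf{B. Assembling the set.} The topology of coefficientwise convergence on $\F$ is second countable. By Krull's intersection theorem, every ideal has open complement in it. So countably many of the tests in (c) already have intersection $I$. Arrange them in a sequence in which each occurs infinitely often.

Let $q_1,\dots,q_L$ generate $I$. Let $\chi$ be smooth, supported in $B(0,\frac12)$ and equal to $1$ on $B(0,\frac14)$. For the $j$-th test and a parameter $\tau_j$, put $a_j=a(\tau_j)$, $S_j=S(\tau_j)$ and
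\[
g_{l,j}(x)=\chi\Big(\frac{x-a_j}{|a_j|}\Big)\,(L_{\tau_j}\tilde q_l)(x-a_j).
\]
Since $\gamma\ne0$, the norm $|a(\tau)|$ is bounded below by a power of $\tau$. So by (i) we can successively choose $\tau_j<1/j$ so small that
\[
0<|a_j|<\tfrac14|a_{j-1}|,\qquad S_j\subset B(a_j,\tfrac14|a_j|),\qquad\|g_{l,j}\|_{C^j}\le2^{-j}\ \text{ for all }l.
\]
Let $E=\{0\}\cup\bigcup_jS_j$. For fixed $l$ the functions $g_{l,j}$ have disjoint supports, and their sum is flat and equals $\tilde q_l$ on $E$. Thus $I\subset I^\infty(E)$. By (ii), $I^\infty(E)\subset\hI(E)\subset I$.
\end{proof}

\section{The $C^\infty(\R^4)$ case and complete intersections}\label{sec-curves}

\begin{definition}[approximable ideals]
An ideal $\fa\subset K[[y]]$ is \emph{approximable} if for every $M$ there is a smoothable ideal $\fj$ with $\fa\subset\fj\subset\fa+\fn^M$.
\end{definition}

The ideal of a smooth germ is approximable, by Example \ref{grid} and Lemma \ref{basic}(3). If $\fa$ becomes approximable over a real closed extension of $K$, then it is approximable over $K$. Indeed, for fixed $M$ and fixed colength, the existence of $\fj$ is a first-order statement with parameters in $K$.

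The next lemma lets us recover the special fiber of a family from the germ of its general fiber at a single point.

\begin{lemma}\label{degen}
Let $\fb$ be a proper ideal of $R=K[[y,\epsilon]]$ whose associated primes are all contained in $(y)=(y_1,\dots,y_n)$. If $\fb':=\fb K'[[y]]$ is approximable, then so is $\fb_0:=\fb|_{\epsilon=0}$.
\end{lemma}

\begin{proof}
Let $\fb_N=\{G\in R\mid\epsilon^sG\in\fb+(y)^N\text{ for some }s\}$. By Krull's theorem in $R_{(y)}$, and the assumption on the associated primes,
\[
\fb\subset\bigcap_N\fb_N\subset R\cap\fb R_{(y)}=\fb.
\]
Given $M$, Chevalley's lemma provides $N$ with $\fb_N\subset\fb+(y,\epsilon)^M$.

The submodule $\fb_N/(y)^N$ of the finite free $K[[\epsilon]]$-module $R/(y)^N$ is saturated, and so it is a direct summand. Its $K'$-span is $(\fb'+\fn^N)/\fn^N$. It follows that
\[
\lim(\fb'+\fn^N)=\fb_N|_{\epsilon=0}\subset\fb_0+\fn^M.
\]
Choose a smoothable $\fj$ with $\fb'\subset\fj\subset\fb'+\fn^N$. Then $\fb_0\subset\lim\fj\subset\fb_0+\fn^M$, and $\lim\fj$ is smoothable by Lemma \ref{limit}.
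\end{proof}

Let $R$ be $K[[y]]$ or $K[[y,\epsilon]]$. By a \emph{system} $\Phi$ we mean data in the maximal ideal of $R$, of one of two kinds:
\begin{itemize}
\item $n-1$ series, in which case $\fa(\Phi)$ is the ideal they generate;
\item an alternating matrix $Z$ of odd size $s\ge3$ together with $n-4\ge0$ further series, in which case $\fa(\Phi)$ is generated by $\Pf(Z)$ and these series.
\end{itemize}
The \emph{entries} $\Phi_e$ are the listed series and the entries of $Z$ above the diagonal. By Theorem \ref{be},
\begin{equation}\label{cm}
\text{if }\operatorname{ht}\fa(\Phi)\ge n-1,\text{ then equality holds and }R/\fa(\Phi)\text{ is Cohen--Macaulay.}
\end{equation}

We need the following form of Bertini's theorem, proved by the usual derivation argument.

\begin{lemma}\label{bertini}
Let $\fq\supset\fa(\Phi)$ be a prime of $R$. Suppose that $R_\fq$ has derivations $d_e$ with $d_e\Phi_e=1$ and $d_e\Phi_{e'}=0$ for $e'\ne e$. Then $R_\fq/\fa(\Phi)$ is regular.
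\end{lemma}

\begin{proof}
A derivation induces a linear functional on $\fq R_\fq/\fq^2R_\fq$. So elements of $\fq R_\fq$ that admit dual derivations are part of a regular system of parameters. This settles systems of the first kind.

For the second kind, choose a principal submatrix $Z_{11}$ that is invertible over $R_\fq$ and whose size is the rank of $Z$ modulo $\fq$. Then $Z$ is congruent to $\operatorname{diag}(Z_{11},\Sigma)$, where
\begin{equation}\label{schur}
\Sigma=Z_{22}-Z_{21}Z_{11}^{-1}Z_{12}
\end{equation}
is alternating, of odd size $r$, with entries in $\fq R_\fq$. Over $R_\fq$ we have $\Pf(Z)=\Pf(\Sigma)$. This ideal is proper, so $r\ge3$. The derivations attached to $Z_{22}$ and to the further series are dual to the upper entries of $\Sigma$ and to those series. Hence $\binom r2+n-4\le\dim R\le n+1$, which forces $r=3$. So these $n-1$ elements generate $\fa(\Phi)R_\fq$, and they are part of a regular system of parameters.
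\end{proof}

\begin{proposition}\label{curves}
If $\Phi$ is a system in $K[[y]]$ and $\dim K[[y]]/\fa(\Phi)=1$, then $\fa(\Phi)$ is approximable.
\end{proposition}

\begin{proof}
Put $A=K[[y]]/\fa(\Phi)$, and choose a linear form $t$ with $A/tA$ of finite length. By \eqref{cm}, $A$ is finite and free over $K[[t]]$.

\medskip
\textbf{A. Assume $A$ is reduced.} This means that its discriminant over $K[[t]]$ is nonzero, so it persists when $K$ is enlarged. Let $K_1$ be a real closure of $K(\lambda_{e,i})$, with one indeterminate for each entry $e$ and each $1\le i\le n$. The derivations $\partial/\partial\lambda_{e,i}$ extend to $K_1$. They act coefficientwise on $R=K_1[[y,\epsilon]]$, and they annihilate the entries of $\Phi$. Define
\[
\Phi'_e=\Phi_e+\epsilon\Big(c_e+\sum_{i=1}^n\lambda_{e,i}y_i\Big),\qquad\fb=\fa(\Phi'),\qquad D=R/\fb.
\]
Here $c_e=0$ for the listed series. The $c_e$ belonging to the matrix form the standard symplectic matrix of size $s-3$, bordered by three zero rows and columns. Then $\fb\subset(y)$. The ring $D/\epsilon D$ is reduced and one-dimensional. So by \eqref{cm}, $D$ is Cohen--Macaulay of dimension $2$, and $\epsilon$ is a nonzerodivisor in it.

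We claim that $D_\fq$ is regular for every prime $\fq$ of height one. There are three cases.
\begin{itemize}
\item If $\epsilon\in\fq$, then $D_\fq/\epsilon D_\fq$ is a field, so $D_\fq$ is regular.
\item If $\epsilon y_i\notin\fq$ for some $i$, apply Lemma \ref{bertini} with $d_e=(\epsilon y_i)^{-1}\partial/\partial\lambda_{e,i}$.
\item Otherwise $\fq=(y)$. Over $R_{(y)}$ the ideal $\fb$ has $n-1$ generators: the listed series and, if there is a matrix, the three entries of \eqref{schur}, where $Z_{11}$ is the leading block of size $s-3$. The off-diagonal blocks lie in $(y)$. So the linear parts in $y$ of these generators have the form $J^1(\Phi_e)+\epsilon\sum_i\lambda_{e,i}y_i$, for $n-1$ distinct entries $e$. They are linearly independent over $K_1((\epsilon))$, and $D_\fq$ is regular.
\end{itemize}
By Serre's criterion $D$ is normal. Being local, it is a domain, so $\fb$ is prime. The third case also shows that $\fb K_1'[[y]]$ is the ideal of a smooth curve, which is approximable. By Lemma \ref{degen}, $\fa(\Phi)$ is approximable over $K_1$, and hence over $K$.

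\medskip
\textbf{B. The general case.} Now let $K_1$ be a real closure of $K(\lambda_e)$, and define
\[
\Phi'_e=\Phi_e+\epsilon\lambda_et,\qquad\fb=\fa(\Phi'),\qquad D=K_1[[y,\epsilon]]/\fb.
\]
As before, $D$ is Cohen--Macaulay of dimension $2$. Modulo $t$ the family is constant and supported at the origin, so $(y)$ is the only non-maximal prime of $D$ containing $t$. An associated prime $\fq$ of $D$ has $\dim D/\fq=2$, and so $\dim D/(\fq,t)\ge1$. Therefore $\fq\subset(y)$.

The ring $A'=K_1'[[y]]/\fa(\Phi')$ has finite length modulo $t$. By \eqref{cm} it is Cohen--Macaulay of dimension one, and $t$ lies in none of its minimal primes. The derivations $\partial/\partial\lambda_e$ act coefficientwise on $K_1'$ and on $K_1'[[y]]$. Lemma \ref{bertini}, with $d_e=t^{-1}\partial/\partial\lambda_e$, shows that $A'$ is regular at its minimal primes. So $A'$ is reduced, and its defining ideal is approximable by Part A. Lemma \ref{degen} completes the proof.
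\end{proof}

We now return to ideals of $\F$.

\begin{lemma}\label{flat}
Let $\phi:\F\to K$ have kernel $\fr\ne\fm$. Then $T_\phi$ extends to a faithfully flat local homomorphism $\F_\fr\to K[[y]]$.
\end{lemma}

\begin{proof}
The extension exists and is local because $T_\phi^{-1}(\fn)=\fr$. Let $h=\operatorname{ht}\fr$. By the Jacobian criterion for power series rings in characteristic zero \cite[\S30]{Mat}, $\fr\F_\fr$ has $h$ generators whose Jacobian matrix has rank $h$ modulo $\fr$. Their images under $T_\phi$ have independent linear parts, so the closed fiber has dimension $n-h$. Both rings are regular, and flatness follows from \cite[Theorem 23.1]{Mat}.
\end{proof}

\begin{proposition}\label{cases12}
A closed ideal $I$ as in Case (1) or (2) of Theorem \ref{thmB} satisfies \eqref{sep}.
\end{proposition}

\begin{proof}
Let $p\in\fm\setminus I$. The ideal $(I:p)$ lies in an associated prime $\fp$ of $I$, and $\fp$ vanishes on an arc by Lemma \ref{closed}. In particular $\fp\ne\fm$. If $\fp$ is real, let $\phi$ be a homomorphism to a real closed field with kernel $\fp$. Otherwise let $\phi$ be substitution of that arc. Put $\fr=\ker\phi$. Then $(I:p)\subset\fr\ne\fm$, so $p\notin I\F_\fr$.

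In Case (2) let $\fq=I\F_\fr$. In Case (1) we have $\operatorname{ht}\fr\le3$. Choose $N$ with $p\notin(I+\fr^N)\F_\fr$, and enlarge this ideal to an ideal $\fq$ that is maximal among those not containing $p$. Every nonzero ideal of the Artinian ring $\F_\fr/\fq$ contains $p$, so this ring is Gorenstein.

In both cases $I\subset\fq$ and $p\notin\fq$. By Theorem \ref{be}, $\fq$ is either generated by a regular sequence or is a Pfaffian ideal of height $3$. Let $\fa=T_\phi(\fq)K[[y]]$. By Lemma \ref{flat}, $\fa$ has the same height $c\le n-1$ as $\fq$, and $T_\phi(p)\notin\fa$. Choose $M$ with $T_\phi(p)\notin\fa+\fn^M$.

By adding $n-1-c$ suitable elements of $\fn^M$ to $\fa$, we obtain an ideal $\fa(\Phi)$ with one-dimensional quotient. Proposition \ref{curves} gives a smoothable $\fj$ with
\[
\fa\subset\fa(\Phi)\subset\fj\subset\fa(\Phi)+\fn^M=\fa+\fn^M.
\]
The test $(\phi,\fj)$ separates $p$ from $I$.
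\end{proof}

\section{Integrally closed ideals and ideals in few variables}\label{sec-rest}

\begin{proposition}\label{case3}
An ideal $I\subsetneq\fm$ that is closed and integrally closed satisfies \eqref{sep}.
\end{proposition}

\begin{proof}
Let $p\in\fm\setminus I$. By Lemma \ref{closed} there is an arc $\gamma$ whose ideal $\fr$ contains $(I:p)$. Then $I\F_\fr$ is integrally closed and does not contain $p$. Integral closure contracts under faithfully flat maps \cite[Proposition 1.6.2]{HS}. So by Lemma \ref{flat}, $P=T_\gamma(p)$ is not integral over $\fa=T_\gamma(I)\KK[[y]]$. Let $\bar\KK=\KK(i)$.

\medskip
\textbf{A. A complex curve.} There is an $n$-tuple $g$ of series in $\sigma\bar\KK[[\sigma]]$ such that
\begin{equation}\label{orders}
\ord_\sigma(T_\gamma p)(g)<\ord_\sigma(T_\gamma q)(g)\quad\text{for all }q\in I.
\end{equation}
This is the valuative criterion for integral dependence, and we recall the argument. In the ring $\KK[[y]][\fa/P]$, the ideal generated by $\fn$ and $\fa/P$ is proper, since otherwise clearing denominators would give an integral equation for $P$. So it is maximal, with residue field $\KK$. The completion at this ideal has positive dimension, and $P$ is a nonzerodivisor in it. Hence it has a one-dimensional quotient domain in which $P\ne0$. The normalization of this domain embeds in $\bar\KK[[\sigma]]$ by a local $\KK$-homomorphism. The image $g$ of $y$ satisfies \eqref{orders}.

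\medskip
\textbf{B. Making the curve smooth.} Suppose that $g'(0)=0$. We slide the curve along the arc. The map $\Theta=\exp(\sigma\,\partial/\partial\tau)$ is an automorphism of $\bar\KK[[\sigma]]$ that preserves $\ord_\sigma$. By Taylor's formula,
\[
\Theta\big((T_\gamma q)(g)\big)=(T_\gamma q)(g^*)\quad\text{for all }q\in\F,\qquad\text{where }g^*=\Theta\gamma-\gamma+\Theta g.
\]
So $g^*$ also satisfies \eqref{orders}, and its derivative at $\sigma=0$ is $d\gamma/d\tau\ne0$. We may thus assume that $g'(0)\ne0$. After permuting the coordinates and reparametrizing, we have $g_n=\sigma$.

\medskip
\textbf{C. The test.} Let $b=\ord_\sigma P(g)+1$ and $\fj=\{G\in\KK[[y]]\mid\ord_\sigma G(g)\ge b\}$. Then $\fa\subset\fj$ and $P\notin\fj$. It remains to show that $\fj$ is smoothable.

Write $(g_1,\dots,g_{n-1})=u+iv$ with $u,v\in\KK[[\sigma]]^{n-1}$. The coordinate change $y_j\mapsto y_j-u_j(y_n)$, $j<n$, makes $u=0$. If $v\equiv0\pmod{\sigma^b}$, then $\fj=(y_1,\dots,y_{n-1},y_n^b)$, and Example \ref{grid} applies.

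Otherwise $v=\sigma^aw$ with $1\le a<b$ and $w(0)\ne0$. Applying an invertible matrix over $\KK[[y_n]]$ to the first $n-1$ coordinates, we arrange that $g=(i\sigma^a,0,\dots,0,\sigma)$. Modulo $(y_1^2+y_n^{2a},y_2,\dots,y_{n-1})$, every series has the form $G_0(y_n)+y_1G_1(y_n)$, and its value on $g$ is $G_0(\sigma)+i\sigma^aG_1(\sigma)$. So $\fj$ is the ideal of Example \ref{oval}. In both cases Lemma \ref{basic}(3) allows us to undo the coordinate changes.
\end{proof}

\begin{proposition}\label{case4}
Every ideal $I$ as in Case (4) of Theorem \ref{thmB} satisfies \eqref{sep}.
\end{proposition}

\begin{proof}
Write $x=(x',x'')$ with $x'=(x_1,\dots,x_d)$, and similarly $y=(y',y'')$. Let $q_1,\dots,q_L$ be the given generators, and let $I_0$ be the ideal they generate in $\R[[x']]$. Let $p=\sum_\beta p_\beta(x')(x'')^\beta\notin I$. Then some $p_\beta$ lies outside $I_0+(x')^M$ for some $M$. Choose a linear functional $\xi$ on $\R[[x']]$ that annihilates $I_0+(x')^M$ but not this $p_\beta$.

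The series $\sum_\beta\xi(p_\beta)(x'')^\beta$ is nonzero, so it is nonzero on some line $x''=\tau v$, $v\ne0$. Put $\gamma=(0,\tau v)$. Over any $K$, define $\Xi(G)=\xi(G(y',0))$ for $G\in K[[y]]$; this involves only finitely many coefficients of $G$. Then
\[
\Xi(T_\gamma p)\ne0\qquad\text{and}\qquad T_\gamma(q_l)=q_l(y').
\]
Let $\fj\subset\KK'[[y]]$ be generated by
\[
y_i^M\ \ (i\le d),\qquad q_l(y')-\epsilon y_{d+l}\ \ (l\le L),\qquad y_i\ \ (i>d+L).
\]
After a coordinate change over $\KK'$ this is an ideal from Example \ref{grid}, so it is smoothable. Setting $y''=0$ in the generators shows that $\Xi$ annihilates $\fj$. Hence $\lim\fj$ contains every $q_l(y')$ and is annihilated by $\Xi$. It is smoothable by Lemma \ref{limit}, and $(\gamma,\lim\fj)$ separates $p$ from $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The fourth statement implies the second and the third. The third implies the fourth by Theorem \ref{thmA} and Proposition \ref{discrete}. If the second holds, then $E$ accumulates at the origin because $I\ne\fm$, and so $I$ is closed by Lemma \ref{closed}. Finally, if $I$ is closed, or if we are in Case (4), then Propositions \ref{cases12}, \ref{case3} and \ref{case4} give \eqref{sep}. Theorem \ref{thmA} then yields the third statement.
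\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Suppose that $hp\in(q_1,\dots,q_L)\subset I^\infty(E)$ with $h$ elliptic. Then $p\in I^\infty(E)$, because $I^\infty(E)$ is either closed or equal to $\fm$.

Conversely, let $I$ be the set of series having an elliptic multiple in $(q_1,\dots,q_L)$. Products of elliptic series are elliptic, so $I$ is a closed ideal containing the $q_l$. If $p\notin I$, then $I\subsetneq\fm$, and $I=I^\infty(E)$ for some $E$ by Case (1) of Theorem \ref{thmB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The associated primes of $(g)$ are generated by the irreducible factors of $g$. So the first assertion of (1) follows from Lemma \ref{closed} and Case (2) of Theorem \ref{thmB}. If $n=2$, the associated primes of a nonzero proper closed ideal all have height one, and so the ideal is principal.

For (2), write $A=\R[[x_1,\dots,x_d]]/(q_1,\dots,q_L)$ with $L\ge1$, and apply Case (4) with $n=d+L$.
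\end{proof}

\end{document}
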